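# History-determinism of Büchi and co-Büchi one-counter nets is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prakash and Thejaswini proved that history-determinism of one-counter nets over finite words is PSPACE-complete, and asked about Büchi and co-Büchi acceptance. We prove that the problem is PSPACE-complete for both conditions, and EXPSPACE-complete with binary updates. The proof rests on a belt theorem for parity games in which each player has a counter. This theorem also yields a decision procedure for fair simulation of one-counter nets, and the singly exponential determinisation conjectured by Prakash and Thejaswini.

## 1. Introduction

A *one-counter net* is a finite automaton with a nonnegative counter that cannot be tested for zero. It is *history-deterministic* (HD) if its nondeterminism can be resolved using only the input read so far.

**Previous results.** Prakash and Thejaswini [PT] showed that over finite words, history-determinism of nets is PSPACE-complete for unit updates and EXPSPACE-complete for binary updates. It becomes undecidable with zero tests [PT] or with a second counter [BPT]. They also converted HD nets to deterministic one-counter automata of doubly exponential size, and conjectured that singly exponential size suffices. Reachability, Büchi and co-Büchi acceptance were left as questions.

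For finite-state automata on infinite words, the 2-token game characterises history-determinism. This was proved for Büchi [BK], co-Büchi [BKLS] and parity acceptance [LP].

Ordinary simulation of nets is decidable [AČ] and PSPACE-complete [HLMT]. Its structure is described by the *belt theorem* [JMS, HLMT, JOS]. These results concern safety games, as do the two-sided energy games of [KSH]. Energy parity games [CD] have a parity condition but only one counter. To my knowledge, neither history-determinism nor fair simulation was known to be decidable for Büchi or co-Büchi nets. Universality of Büchi nets is undecidable [BGHH].

**New results.**

**Theorem A.** *Deciding whether a Büchi or co-Büchi one-counter net is HD is PSPACE-complete for unit updates and EXPSPACE-complete for binary updates. Such a net is HD if and only if Eve wins its 2-token game.*

**Theorem B.** *For each fixed number of priorities, fair simulation between parity one-counter nets with unit updates is in PSPACE. So is language inclusion when the net on the right is HD.*

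**Theorem C.** *Every HD net over finite words with unit updates has an equivalent deterministic one-counter automaton of singly exponential size.*

Finite words, safety and reachability are special cases of Theorem A. Its upper bounds and its characterisation are new; the lower bounds are inherited from [PT]. History-determinism for nets of higher parity index is not settled here.

The proof in [PT] reduces history-determinism to the 1-token game, and that game to ordinary simulation. Neither step works on infinite words. Section 3 solves the 1-token game with acceptance conditions. Sections 4 and 5 show that restricting a net to the optimal moves of this game always gives an HD automaton. Section 6 decides whether this restriction changes the language.

## 2. Preliminaries

An *automaton* has countably many configurations. For each configuration and letter it has a finite nonempty set of *steps*, each marked or unmarked. A run is accepting if it has infinitely many marked steps (Büchi) or finitely many (co-Büchi). The language from configuration $c$ is $L(c)$.

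An *online strategy* chooses the $i$-th step from the first $i$ letters. A configuration $c$ is *HD* if it has a *resolver*: an online strategy whose run is accepting on every word of $L(c)$.

A *net* has a finite state set $Q$ and finitely many transitions $(p,a,\delta,q)$, each marked or unmarked. Such a transition gives a step $(p,x)\to(q,x+\delta)$ on $a$ whenever $x,x+\delta\ge0$. The initial configuration is $c_0=(q_0,0)$, and the net is HD if $c_0$ is. Updates are *unit* if $|\delta|\le1$. We complete input nets by zero-effect transitions to a rejecting sink, which affects neither the language nor history-determinism.

In each round of the *1-token game*, Adam chooses a letter, Eve moves her token on it, and then Adam moves his. Eve wins if her run is accepting or his is not. Write $c\prec d$ if Eve wins from $d$ against Adam from $c$. In *fair simulation*, Adam moves his token before Eve. In the *2-token game*, Adam has two tokens, all tokens start at $c_0$, and Eve must accept if either of his does.

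We use three elementary facts.

* **(F1)** The relation $\prec$ is transitive, by composing strategies, and it implies language inclusion. In a net, $c\prec d$ is preserved by lowering the counter of $c$ or raising that of $d$.
* **(F2)** If $d$ is HD and $L(c)\subseteq L(d)$, then $c\prec d$. If $c$ is HD, $c\prec d$ and $L(c)=L(d)$, then $d$ is HD: play against the resolver of $c$.
* **(F3)** (Lookahead [AJP].) Let $c\prec c$ and fix $k$. Eve still wins from $(c,c)$ if Adam plays in blocks of at most $k$ letters and reveals his steps only at the end of each block. Indeed, in the $k$-fold composition of her strategy, her $i$-th step depends on his steps only up to time $i-k$.

We also use the following published results.

* **(E1)** Parity games on countable graphs are positionally determined [Z]. Parity games on the configuration graphs of one-counter automata, with zero tests and unit updates, can be solved from counter value $0$ in PSPACE [S].
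* **(E2)** Every nonempty MSO-definable set of finitely labelled infinite trees of fixed arity contains a tree with finitely many distinct subtrees [R].
* **(E3)** A $k$-state Büchi automaton has a complement with $2^{O(k\log k)}$ states, whose transitions can be checked in polynomial time [KV].
* **(E4)** Over a fixed alphabet, every one-counter automaton has a Parikh-equivalent NFA of polynomial size [A+].
* **(E5)** In a two-counter system with unit updates and no zero tests, if one configuration reaches another, it does so by a run of length polynomial in the number of states and the counter values of the endpoints [ELT].

In (E1) the initial counter value may also be a $k$-bit binary number. To see this, let Eve first raise the counter, losing if she never stops, and let Adam challenge its value $z$. The statements "bit $i$ of $z$ is 1", for $i<k$, and "$z\ge2^k$" are false at $0$. Their truth values at $z+1$ are given by small Boolean formulas in those at $z$. So the challenge is a countdown game of polynomial size.

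## 3. Parity games with a counter for each player

A *duel* is a finite graph with vertex set $V$, where $n=|V|\ge2$. Each vertex belongs to Eve or Adam and has an outgoing edge. Each edge has a priority and an effect in $\{(0,0),\pm(1,0),\pm(0,1)\}$.

A position is a vertex together with a *point* $p=(x,y)\in\mathbb N^2$. The owner of the vertex chooses an edge, and its effect is added to $p$. Eve wins if $x$ becomes $-1$, and Adam wins if $y$ becomes $-1$. We call these outcomes *terminal*. Eve wins an infinite play if the greatest priority seen infinitely often is even.

Colour a position *white* if Eve wins it and *black* otherwise. Decreasing $x$ or increasing $y$ preserves whiteness. There is a symmetry that exchanges the players, the coordinates and the colours.

For a vector $p=(x,y)$, put
$$s(p)=x+y,\qquad \|p\|=|x|+|y|,\qquad \varphi_\theta(p)=y-\theta\,s(p)\quad(0\le\theta\le1).$$
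An edge changes $\varphi_\theta$ by at most 1. Black terminal positions have $\varphi_\theta\le0$, and white ones have $\varphi_\theta\ge0$. On $\mathbb N^2$, the value $\varphi_\theta$ is nonincreasing in $\theta$.

A vertex has a *belt of slope $\rho$ and width $C$* if, at that vertex, all points with $\varphi_\rho>C$ are white and all points with $\varphi_\rho<-C$ are black.

**Theorem 1.** *Every vertex $v$ has a belt of width $n^2$ whose slope $\rho_v\in[0,1]$ is a fraction with denominator at most $n$.*

### 3.1 Proof of Theorem 1

A *pair* $(v,b,w)$ consists of a black point $b$ and a white point $w$ at $v$. Its *vector* is $t=w-b$. The idea of moving pairs towards the axes comes from [JMS]. The new difficulty is that Adam need not win in finitely many rounds.

**Lemma 2.** *For every pair $(v,b,w)$ there is a finite path from $v$ such that, when its effects are applied to both points, the first stays black, the second stays white, and one becomes terminal at the last step. If $x(t)\ge0$, the black one becomes terminal.*

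*Proof.* Play Adam's winning strategy from $(v,b)$ against Eve's from $(v,w)$, along the same edges. The colours are preserved. An infinite path would be won by both players, so the path is finite. If $x(t)\ge0$ and the white point had $x=-1$, the black point would have $x<0$, which is impossible. ∎

To *travel* is to follow a shortest such path. Its length is the *distance* of the pair.

For $R\subseteq V$, an *$R$-pair* is a pair at a vertex of $R$. Let $\rho(R)$ be the supremum of the $\theta\in[0,1]$ for which $\varphi_\theta(t)$ is bounded below over all $R$-pairs with $s(t)\ge0$. The value $\theta=0$ qualifies, since monotonicity gives $y(t)>0$ for such pairs. Shrinking $R$ can only increase $\rho(R)$. For each $\theta<\rho(R)$ there are $\varepsilon,\kappa>0$ such that
$$\varphi_\theta(t)\ge\varepsilon s(t)-\kappa\quad\text{for all $R$-pairs with }s(t)\ge0. \tag{1}$$

**Lemma 3.** *Let $R\neq\emptyset$, $\rho=\rho(R)$ and $C\ge0$. Suppose all black points at vertices outside $R$ satisfy $\varphi_\rho\le C$. Then at some $v\in R$, all black points satisfy $\varphi_\rho\le C+n$.*

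*Proof.* Write $\varphi=\varphi_\rho$ and call it the *level*. Suppose that each $v\in R$ has a black point $b_v$ of level greater than $C+n$. Then $\rho<1$, since $\varphi_1=-x$.

*Step 1: white points at vertices of $R$ have arbitrarily negative levels.*

From any $R$-pair with $x(t)\ge0$ we can obtain a white point $w'$ at a vertex of $R$ with
$$\varphi(w')\le C+1+\varphi(t),\qquad x(w')\ge x(t). \tag{2}$$
To do so, travel until the black level is first at most $C+1$, which happens by Lemma 2. If any step was needed, that level still exceeds $C$. The position is then nonterminal and its vertex is in $R$.

Let $B=1+\max_v x(b_v)$. If $w$ is white at $v\in R$ and $x(w)\ge B$, apply (2) to $(v,b_v,w)$. This lowers the white level by at least 1 and lowers $x$ by at most $B$.

Choose $\theta\in(\rho,1)$ with $\theta-\rho\le(1-\theta)/B$. By the definition of $\rho$, there are $R$-pairs with $s(t)\ge0$ and $\varphi_\theta(t)$ arbitrarily negative. They satisfy $x(t)\ge(1-\theta)s(t)$, and hence
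$$\varphi(t)=\varphi_\theta(t)+(\theta-\rho)s(t)\le\varphi_\theta(t)+x(t)/B.$$
Apply (2) to such a pair, and then lower the level $\lfloor x(t)/B\rfloor$ times. The resulting white point has level at most $C+2+\varphi_\theta(t)$. This proves Step 1. In particular $\rho>0$, since $\varphi_0=y$.

*Step 2: a well-founded family of pairs.*

Now choose an irrational $\theta\in(0,\rho)$ and put
$$K=\{u\in\mathbb Z^2:\varphi(u)\ge0,\ \varphi_\theta(u)\ge0\}.$$
Take $\theta$ so close to $\rho$ that $K$ contains $e$ or $-e$ for every integer vector $e$ with $\|e\|\le n$. Every nonzero $u\in K$ has $\varphi_\theta(u)>0$.

Fix a large $N$. Call an $R$-pair *shallow* if $\varphi(t)\le-N$ and $\varphi_\theta(t)\ge0$. If $N$ is large enough, then
$$\text{every $R$-pair with $\varphi(t)\le-N$ and $\varphi_\theta(t)\ge-n$ is shallow.} \tag{3}$$
Indeed, such a pair has $(\rho-\theta)s(t)\ge N-n$, and (1) applies. By Step 1 and (1), some pair $(v,b_v,w)$ is shallow, because a white point of very negative level has large $s(w)$.

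The *measure* of a shallow pair is $(\varphi_\theta(t),\text{distance})$, ordered lexicographically. This order is well founded: by (1), only finitely many vectors of shallow pairs have $\varphi_\theta(t)$ below a given bound.

Write $(b,w)\leadsto_k(b+e+u,\ w+e-u')$ whenever $e\in\mathbb Z^2$, $\|e\|\le k$ and $u,u'\in K$. These relations compose, with the indices adding.

*Step 3: the following claim holds for every $S\subseteq R$.*

> If $(v,b,w)$ is shallow, $v\in S$ and $\varphi(b)>C+|S|$, then there is a shallow pair $(v',b',w')$ of smaller measure with $v'\in R\setminus S$ and $(b,w)\leadsto_{|S|}(b',w')$.

For $S=R$ this is the desired contradiction. We prove the claim by induction on $|S|$; it is vacuous for $S=\emptyset$.

First replace the pair by one of least measure among its shallow $\leadsto_0$-successors at $v$. This does not lower the black level. Since $x(t)=(1-\rho)s(t)-\varphi(t)>0$, one step of travel gives a shallow pair of smaller measure. Its black level exceeds $C+|S|-1\ge C$, which ensures that it is nonterminal and lies at a vertex of $R$.

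If this vertex is in $S\setminus\{v\}$, apply the induction hypothesis to $S\setminus\{v\}$. In either case we obtain a shallow pair
$$(v',\ b+e+u,\ w+e-u')$$
of smaller measure, with $v'\notin S\setminus\{v\}$, $\|e\|\le|S|$ and $u,u'\in K$. It remains to exclude $v'=v$. There are three cases.

* If $e=0$, this pair contradicts minimality.
* If $0\ne e\in K$, consider the pair $(v,b+e+u,w)$. Its vector $t'=t-e-u$ satisfies $\varphi(t')\le-N$ and $\varphi_\theta(t')\ge\varphi_\theta(t-u-u')-n\ge-n$. By (3) it is shallow. It is a $\leadsto_0$-successor with $\varphi_\theta(t')<\varphi_\theta(t)$, contradicting minimality.
* If $0\ne-e\in K$, the same argument applies to $(v,b,w+e-u')$. ∎

*Proof of Theorem 1.* Start with $R=V$ and $C=0$, and repeatedly remove the vertex supplied by Lemma 3. The values $\rho(R)$ do not decrease, so earlier bounds remain valid. Each vertex $v$ receives a slope $\rho_v$, the value of $\rho(R)$ at its removal, and its black points satisfy $\varphi_{\rho_v}\le n^2$.

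A vertex with no black points has a belt of slope 0, and one with no white points has a belt of slope 1. We use these slopes in those cases.

Otherwise, let $g_v(s)$ count the black points on the diagonal $x+y=s$. They are the points with $y<g_v(s)$. The bound on black points gives $\limsup g_v(s)/s\le\rho_v$. Applying (1) with a fixed black point gives $\liminf g_v(s)/s\ge\rho_v$. By symmetry, there is also $\rho'_v$ such that white points satisfy $\varphi_{\rho'_v}\ge-n^2$ and $g_v(s)/s\to\rho'_v$. Hence $\rho'_v=\rho_v$, and $v$ has a belt of width $n^2$.

It remains to bound the denominator of a slope $\rho\in(0,1)$. Let $X$ be the set of vertices with this slope. Let $\Delta$ be the limit superior of $\varphi_\rho(b)-\varphi_\rho(w)$ over $X$-pairs as $s(b),s(w)\to\infty$. It is finite. Suppose that
$$\delta=\min\{|\varphi_\rho(e)|:e\in\mathbb Z^2,\ 0<\|e\|\le n\}>0.$$

Take $X$-pairs arbitrarily far out with $\varphi_\rho(b)-\varphi_\rho(w)>\Delta-\delta/2$. Both points have bounded $\varphi_\rho$, so they are far from the axes and from belts of other slopes. The first $n$ steps of travel therefore stay in $X$. Some vertex repeats, with a displacement $e$ that is nonzero because the path is shortest.

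At that vertex, combine the black point of larger $\varphi_\rho$ with the white point of smaller $\varphi_\rho$. Their difference exceeds $\Delta+\delta/2$, contradicting the definition of $\Delta$. Thus $\varphi_\rho(e)=0$ for some $0<\|e\|\le n$, and $\rho=y(e)/s(e)$. ∎

### 3.2 Periodicity

Put $s_0=n^2(2n^2+2)$. Distinct slopes differ by at least $1/n^2$, and $-n^2\le g_v(s)-\rho_vs\le n^2+1$. So $g_v(s_0)$ determines $\rho_v$, and $\rho_v<\rho_{v'}$ implies $g_v(s_0)<g_{v'}(s_0)$.

**Lemma 4.** *There are positive integers $T,P\le2^{\mathrm{poly}(n)}$ such that, for every $v$, the vector $P(1-\rho_v,\rho_v)$ is integral and adding it preserves the colour at $v$ of every point with $s(p)\ge T$. They are computable in polynomial space with an oracle for colours.*

*Proof.* Fix a slope $\rho$. For each multiple $s\ge s_0$ of its denominator, record the set of all $(v,\varphi_\rho(p))$ where $\rho_v=\rho$, $s(p)=s$, $|\varphi_\rho(p)|\le n^2$ and $p$ is white at $v$. There are at most $2^{n(2n^2+1)}$ possible records. Two exponentially bounded values $s_1<s_2$ therefore have the same record, and they can be found by search. Put $t=(s_2-s_1)(1-\rho,\rho)$.

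Suppose $p$ and $p+t$ have different colours at a vertex of slope $\rho$, with $s(p)\ge s_1$. Then $|\varphi_\rho(p)|\le n^2$, and $s(p)>s_1$ because the records agree. Travel one step.

Neither point becomes terminal. For $0<\rho<1$, both are far from the axes. For $\rho\in\{0,1\}$, they share the only coordinate that can be small, so they would become terminal with the same colour.

The new vertex again has slope $\rho$: both points have $s\ge s_0$ and $|\varphi_\rho|\le n^2+1$, so at a vertex of another slope they would have the same colour. We are back in the same situation, so travel never ends. This contradicts Lemma 2.

Take $T$ to be the largest $s_1$, and $P$ the product of the at most $n$ differences $s_2-s_1$. ∎

### 3.3 Solving duels

**Theorem 5.** *For a fixed number of priorities, the colour of a position, with its point given in binary, is decidable in PSPACE.*

*Proof.* We use a direct consequence of the definition of belts.

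> (∗) If all successors of $v$ have belts of width $C$, then $v$ has a belt of width $C+1$. Its slope is the least of their slopes if Eve owns $v$, and the greatest if Adam does.

We solve a more general problem. The input also specifies a set $V_0$ closed under edges, with correct belts for its vertices, written in unary. An edge is *inner* if both its ends lie outside $V_0$. We use induction on the number $d$ of priorities on inner edges. The theorem is the case $V_0=\emptyset$.

*Case $d=0$.* By (∗) we know belts for all vertices. Stop the play when it leaves the belts, since the winner is then known.

A position inside a belt is determined by $v$, $s(p)$ and $\varphi_{\rho_v}(p)$. The last quantity takes polynomially many values. Above a polynomial threshold on $s(p)$, belts of different slopes are separated. The result of taking an edge, either a winner or a new value of $\varphi$, then depends only on the edge and on $\varphi_{\rho_v}(p)$.

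This is a polynomial-size one-counter parity game with counter $s(p)$, where values below the threshold are kept in the control. Apply (E1).

*Case $d>0$.* By symmetry, assume that the greatest inner priority is even.

For a fraction $\rho=i/j\in[0,1]$ with $j\le n$, define *Eve's gadget*. It offers no choices. It first transfers $n^2+n+1$ units from $y$ to $x$, and then repeatedly subtracts $(j-i,i)$, all in unit steps. Each transfer lowers $\varphi_\rho$ by 1, and the loop keeps $\varphi_\rho$ within $n$ of its value on entry. Every play terminates. So the set $U_\rho$ of points from which Eve wins the gadget satisfies
$$\{\varphi_\rho>(n+1)^2\}\subseteq U_\rho\subseteq\{\varphi_\rho>n^2\}.$$
Every gadget vertex has a belt of slope $\rho$ and width $(n+1)^2$. *Adam's gadget* is symmetric: he wins it if $\varphi_\rho<-(n+1)^2$, and only if $\varphi_\rho<-n^2$.

Let $G$ be the given duel, and let $\beta$ assign such a fraction to each vertex. Build $G_\beta$ from two copies of $G$.

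* In copy 1, redirect the inner edges of greatest priority to copy 2.
* In copy 2, on arrival at $v$, Eve may leave to her gadget for $\beta(v)$. If she does not, Adam may leave to his. If neither leaves, the play continues from $v$ within copy 2.

The new edges have the least priority. The arrival vertex for $v$ has a belt of slope $\beta(v)$ and width $(n+1)^2$. Then (∗) gives belts for the rest of copy 2. Adding copy 2 and the gadgets to $V_0$ makes $G_\beta$ a polynomial-size instance with fewer than $d$ inner priorities.

Call $\beta$ *sound* if, for every $v$, all points of $U_{\beta(v)}$ are white at $v$ in copy 1 of $G_\beta$. We claim that a position is white in $G$ if and only if it is white in copy 1 of $G_\beta$ for some sound $\beta$.

For the forward direction, let $\beta$ give the true slopes. A winning strategy in $G$ also wins in $G_\beta$, because Adam wins his gadgets only from points that are black in $G$. The points of $U_{\beta(v)}$ are white at $v$ in $G$, so $\beta$ is sound.

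For the converse, Eve plays in $G$ by simulating a winning strategy in $G_\beta$, with Adam never leaving. Whenever that strategy would leave to her gadget, the current point lies in $U_{\beta(v)}$. By soundness she can restart in copy 1. With finitely many restarts, she wins by her last strategy. With infinitely many, the play sees the greatest inner priority infinitely often and never enters $V_0$, so she wins again.

It remains to test soundness. A counterexample is a point that is white at a gadget entrance $z$ and black at the corresponding vertex $v$. Apply Theorem 1 and Lemma 4 to $G_\beta$.

* If $\rho_z>\rho_v$, every counterexample is polynomially bounded.
* If $\rho_z<\rho_v$, there is a counterexample on the diagonal $s_0$ of $G_\beta$.
* If $\rho_z=\rho_v$, subtracting periods makes any counterexample exponentially bounded.

So it suffices to test points with polynomially many bits. We enumerate all $\beta$ and all such points, and use the induction hypothesis. For fixed $d$ this takes polynomial space. ∎

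**Proof of Theorem B.** Fair simulation is a duel of polynomial size, with Adam's counter as $x$ and Eve's as $y$. A player who makes their own counter negative loses, and completeness ensures that this is never forced. The condition "if Adam accepts, then Eve accepts" is monitored by a deterministic parity automaton of fixed size. Apply Theorem 5. Inclusion in an HD net is equivalent to fair simulation, since Eve can play the resolver. ∎

The same encoding, with the order of moves exchanged, decides $\prec$ in PSPACE.

## 4. Two sufficient conditions for history-determinism

From now on, acceptance is Büchi or co-Büchi. An automaton with an equivalence relation $\approx$ is *uniform* if $c\approx d$ implies both of the following:

* **(U1)** every $a$-successor of $c$ is equivalent to every $a$-successor of $d$;
* **(U2)** $c\prec d$.

In a uniform automaton, equivalent configurations have equal languages. Every step $c\to c'$ on $a$ satisfies $L(c')=a^{-1}L(c)$.

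**Proposition 6.** *Suppose a net with arbitrary integer updates is uniform, and $\approx$ depends only on states. Then every configuration is HD.*

*Proof.* Let $W\ge1$ bound the absolute values of the updates.

*Büchi case.* Let $Z$ be the set of configurations $d$ from which no online strategy takes a marked step on every word of $L(d)$. If $Z$ is empty, restarting such strategies after each marked step gives a resolver. So suppose $Z\ne\emptyset$.

The set $Z$ is downward closed in the counter, since strategies can be copied at higher values and languages do not depend on the counter. Choose $N\ge W$ such that, for each state $p$, membership of $(p,y)$ in $Z$ is constant for $y\ge N-W$.

Call a finite word *rewarding for $p$* if, for every $q\approx p$, it has a run from $(q,0)$ with a marked step. Every word of $L(p,y)$ has a rewarding prefix.

From $(p,y)\in Z$, Adam can choose letters so as to complete a rewarding word while Eve takes only unmarked steps and stays in $Z$. Otherwise, by determinacy, Eve could take a marked step or leave $Z$ on every word of $L(p,y)$. After leaving $Z$ she could force a marked step, contradicting $(p,y)\in Z$. By König's lemma, Adam's strategy has bounded duration. Let $k$ bound these durations for all $(p,y)\in Z$ with $y\le N$.

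Adam now plays the 1-token game from $(d,d)$, where $d\in Z$, in blocks. If Eve begins a block at $(p,y)\in Z$, he uses the strategy for $(p,\min(y,N))$, copying her transitions into that virtual play. If $y>N$, he aborts the block as soon as her counter falls below $y$. In that case the virtual counter never falls below $N-W$. Hence all her steps are legal in the virtual play, are unmarked, and keep her real configuration in $Z$.

In a completed block Adam moves his token along a run with a marked step. In an aborted block he moves it arbitrarily. Each aborted block decreases Eve's counter, so infinitely many blocks are completed. Adam wins with blocks of length at most $k$, contradicting (U2) and (F3).

*Co-Büchi case.* A *$q$-loop* is an unmarked finite run from $(q,0)$ that ends in state $q$. Let $\Lambda_q$ be the set of prefixes of labels of $q$-loops.

There is $\ell$ such that every word of $\Lambda_q$ extends by at most $\ell$ letters to the label of a $q$-loop. To see this, for each state from which an unmarked return to $q$ is possible, fix such a return from the least possible counter value.

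We claim that, from some configuration $d_q$ equivalent to $(q,0)$, an online strategy avoids marked steps on all words of $\Lambda_q$. Otherwise, from each $(p,y)$ with $p\approx q$, Adam can force a marked step in bounded time using a word of $\Lambda_q$.

Put $N=\ell W$. Both tokens start at $(q,0)$, and Adam plays in blocks. If Eve begins a block at $(p,y)$, he uses the strategy for $(p,\min(y,N))$ until she takes a marked step or her counter falls below $y-N$. He then appends at most $\ell$ letters to complete a $q$-loop, which his token follows.

The blocks have bounded length. Each one contains a marked step of Eve or decreases her counter. So her run is rejecting, while his is unmarked. This contradicts (F3) and proves the claim.

We build a resolver by following the oldest surviving run, as in [KS]. At every time, for each state $q$ in the current class, launch a virtual token from $d_q$ using the strategy of the claim. A token dies at its first marked step. Eve uses (U2) to play against the oldest living token, with ties broken in a fixed order, and restarts when it dies.

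Suppose the input has an accepting run. Infinitely often its counter is at most all its later values, and some state $q$ occurs at infinitely many of these times. Choose such an occurrence after the last marked step. Every prefix of the remaining input lies in $\Lambda_q$, so the token launched then from $d_q$ never dies. Eve therefore eventually plays against one accepting token forever, and she accepts. ∎

**Proposition 7.** *In a uniform automaton whose classes have bounded size, every configuration is HD.*

*Proof.* Suppose classes have size at most $k$ and that $c$ is not HD. By (U1), each word $u$ leads from the class of $c$ to a unique class. Number its members. Label the node $u$ of the tree $\Sigma^*$ with the size of this class and with the marked and unmarked steps from its members to the classes at the children. Only finitely many labels are needed.

Conversely, every consistently labelled tree defines an automaton with configurations $(u,i)$, where $i\le k$. Consider the following property of such a tree:

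> $(u,i)\prec(u,j)$ for all configurations at a common node $u$, and some configuration at the root is not HD.

This property is MSO-definable. A positional strategy in the 1-token game, which is a parity game, is a finite labelling of the tree. So is a resolver. In both cases correctness is an $\omega$-regular condition on every branch.

By (E2), some tree with finitely many distinct subtrees has the property. Identifying equal subtrees gives a finite uniform automaton with a configuration that is not HD. This contradicts Proposition 6 with all updates zero. ∎

## 5. Restricting a net to optimal steps

Fix a net $\mathcal A$ with unit updates. The relation $\prec$ now refers to $\mathcal A$.

A configuration $d$ is *good* if $d\prec d$. On good configurations, define $c\approx d$ to mean $c\prec d\prec c$. A step $d\to d'$ on $a$ is *optimal* if $e\prec d'$ for every $a$-successor $e$ of $d$. Let $\mathcal B$ consist of the good configurations and their optimal steps.

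**Lemma 8.** *If $c\prec d$, then $c'\prec d'$ for every $a$-successor $c'$ of $c$ and every optimal $a$-successor $d'$ of $d$. Moreover, $\mathcal B$ is a uniform automaton.*

*Proof.* Let $d''$ be Eve's winning reply to $a$ in the game for $c\prec d$. Then $c'\prec d''\prec d'$, which proves the first statement and (U1).

Taking $c=d$ shows that every good configuration has an optimal step on each letter, namely the step to $d''$. The target of an optimal step is good by definition.

For (U2), let $c\approx d$ and let $c'$ be an optimal $a$-successor of $c$. Every $a$-successor $e$ of $d$ satisfies $e\prec c'\prec d''$, so Eve's winning reply is optimal. Her winning strategy therefore stays in $\mathcal B$ as long as Adam does. ∎

Call $(q,y)$ *saturated* if $(q,x)\prec(q,y)$ for all $x$. Saturation is upward closed in the counter, and saturated configurations with the same state are equivalent. A class is *thick* if it contains a saturated configuration, and *thin* otherwise.

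Let $n$ be the number of vertices of the duel for $\prec$. It has vertices $v_{pq}$ at which $(x,y)$ is white exactly when $(p,x)\prec(q,y)$. Take $T,P$ from Lemma 4, and put
$$D=n(n^2+1),\qquad T_1=T+D+2,\qquad f(y)=T+n(y+n^2).$$

**Lemma 9.**

1. *If $(q,x)\prec(q,y)$ and $x>y+D$, then $(q,y)$ and $(q,D)$ are saturated.*
2. *If $(p,x)\approx(q,y)$ and $x>f(y)$, then $(p,x)$ is saturated.*
3. *For $x\ge T_1$, whether a given transition is optimal at counter value $x$ depends only on $x\bmod P$.*
4. *The saturated configurations are closed under optimal steps. After shifting counters, they form a uniform net $\mathcal S$, with updates bounded by $D+1$, in which $\approx$ depends only on states.*

*Proof.* (1) Let $\rho$ be the slope of $v_{qq}$. If $\rho\ge1/2$, whiteness of $(x,y)$ gives $x-y\le2n^2\le D$, contrary to assumption. So $\rho\le1/2-1/(2n)$, and $\varphi_\rho(z+1,z)>n^2$ for all $z\ge D$. Thus $(q,z+1)\prec(q,z)$ for these $z$, and $(q,D)$ is saturated by (F1). Since $x>D$, we also have $(q,D)\prec(q,y)$, so $(q,y)$ is saturated.

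(2) If $v_{pq}$ had positive slope, that slope would be at least $1/n$, and whiteness would give $x\le n(y+n^2)$. So the slope is 0. Lemma 4 gives $(p,x+jP)\prec(q,y)\prec(p,x)$ for all $j\ge0$.

(3) Optimality is determined by the colours of points $(x+\delta',x+\delta)$ with $|\delta|,|\delta'|\le1$. At a vertex of slope other than $1/2$, these points lie outside the belt, on a fixed side, once $x\ge D+2$. At slope $1/2$, apply Lemma 4.

(4) Let $(q,y)$ be saturated and let $(q,y)\to(q',y+\delta)$ be optimal. For all $x\ge1$, Lemma 8 gives $(q',x+\delta)\prec(q',y+\delta)$. So the target is saturated.

For each state $q$ with a saturated configuration, let $K_q$ be the class of these configurations and $y_q$ their least counter value. By part 1, $y_q\le D$. A step on $a$ between saturated configurations with states $q,q'$ is optimal exactly when $K_{q'}$ is the $a$-successor class of $K_q$ in $\mathcal B$. This condition does not involve the counter. Keep these transitions and replace each update $\delta$ by $\delta+y_q-y_{q'}$. The resulting net $\mathcal S$ inherits uniformity from $\mathcal B$. ∎

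Part 1 has three consequences:

* $(q,y)$ is saturated exactly when $(q,y+D+1)\prec(q,y)$, so $\mathcal S$ is computable in polynomial space.
* Every thick class contains a saturated configuration $(q,D)$.
* In a thin class, counters at the same state differ by at most $D$. So thin classes have at most $|Q|(D+1)$ members.

**Theorem 10.** *Every configuration of $\mathcal B$ is HD in $\mathcal B$. Moreover, the following are equivalent:*

1. *$\mathcal A$ is HD.*
2. *Eve wins the 2-token game on $\mathcal A$.*
3. *$c_0$ is good and $L_{\mathcal B}(c_0)=L_{\mathcal A}(c_0)$.*

*Proof.* By Proposition 6 and Lemma 9(4), saturated configurations are HD in $\mathcal B$. By (F2), so are all members of thick classes.

Successors of thick classes are thick. Merging all thick classes into one accepting sink therefore gives a uniform automaton, and its classes have bounded size. By Proposition 7 it has resolvers. In $\mathcal B$, follow such a resolver until a thick class is reached, and then switch to a resolver of the current configuration. This proves the first statement, and hence (3)⇒(1).

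For (1)⇒(2), Eve plays her resolver.

Assume (2). Then $c_0\prec c_0$. Let Adam move his first token along any accepting run of $\mathcal A$, and his second along optimal steps. We show inductively that Eve's token stays equivalent to the second token and takes only optimal steps.

Suppose she moves from $d$ to $d'$ on $a$, and the second token moves from $e\approx d$ to $e'$. Since she is still winning, $e'\prec d'$. By Lemma 8, every $a$-successor of $d$ is $\prec e'$. So her step is optimal and $d'\approx e'$. Her run is thus an accepting run of $\mathcal B$, which proves (3). ∎

## 6. Deciding whether the restriction preserves the language

We first test whether $c_0$ is good, and assume from now on that it is. If a run of $\mathcal B$ on $u$ leads from $c_0$ to $d$, then optimality and uniformity give
$$L_{\mathcal A}(d)=u^{-1}L_{\mathcal A}(c_0),\qquad L_{\mathcal B}(d)=u^{-1}L_{\mathcal B}(c_0). \tag{4}$$

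Say that a thick class *passes* if its members have the same language in $\mathcal A$ as in $\mathcal B$. Let $z=(q,D)$ be a saturated member. Since $z$ is HD in $\mathcal B$, the class passes exactly when Eve, moving in $\mathcal S$ from $z$, wins the 1-token game against Adam moving in $\mathcal A$ from $z$. After splitting updates into unit steps, this is a duel of polynomial size. So passing is decidable in PSPACE.

Each infinite word determines a sequence of classes, starting with that of $c_0$. Call the word *bad* if one of the following holds:

* all these classes are thin, and the word is not in $L_{\mathcal B}(c_0)$;
* some class is thick, and the first thick class does not pass.

By (4), the two languages of $c_0$ differ if and only if $L_{\mathcal A}(c_0)$ contains a bad word.

**Lemma 11.** *The bad words are recognised by a Büchi one-counter automaton $\mathcal M$, with zero tests, that has exponential size and is computable in polynomial space.*

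*Proof.* The automaton follows one run of $\mathcal B$, always choosing the first optimal transition. Let $(p,x)$ be its current configuration, and put $T_2=f(T_1)$. It stores $p$ and $\min(x,T_2+1)$ in its control, and the excess in its counter.

While the class is thin, it also stores the *names*
$$(q,\ y\bmod P(D+1))$$
of all configurations $(q,y)$ reachable in $\mathcal B$ on the input read so far. There are at most $k=|Q|(D+1)$ of these configurations, and their names are distinct. So a control state has polynomially many bits.

The control determines the optimal steps from all these configurations.

* If $x\le T_2$, then every member $(q,y)$ of the class has $y\le f(x)$, by Lemma 9(2). We recover each configuration from its name by searching the class of $(p,x)$.
* If $x>T_2$, then every member has $y>T_1$, again by Lemma 9(2). The names then suffice, by Lemma 9(3).

The control also detects and identifies the first thick class. If $x\le T_2$, test whether $(p,x)$ is equivalent to a saturated $(q,D)$. If $x>T_2$, then by Lemma 9(1,2) the class is thick exactly when $(p,D)$ is saturated, and it is then the class of $(p,D)$. At the first thick class, $\mathcal M$ enters a rejecting sink if the class passes, and an accepting sink otherwise.

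Until then, after numbering the stored names, each letter yields a bipartite graph of marked and unmarked steps on at most $k$ indices. A Büchi automaton with $O(k)$ states recognises the sequences of such graphs that contain an accepting path from the initial index. The automaton $\mathcal M$ runs its complement, given by (E3), on this sequence.

All the tests used to define transitions take polynomial space, by Theorem 5 and Lemma 4. ∎

The product of $\mathcal M$ and $\mathcal A$ has two counters, of which only one is tested.

**Lemma 12.** *Büchi nonemptiness is in NL for two-counter systems with unit updates and initial counters zero, in which the counter $h$ may be tested for zero and the counter $x$ may not.*

*Proof.* We use accepting transitions, and assume that tests have no effect on the counters. A test $h>0$ is a decrement followed by an increment, so only tests $h=0$ are needed.

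Allow non-accepting decrements of $x$ at any time. Also add a test-free copy of the system, which may be entered at any time and in which $h$ too may be decremented freely. These changes preserve nonemptiness.

If there is an accepting run, there is now one with $h=0$ infinitely often. Indeed, given a run with finitely many tests, enter the copy after the last test. Then drop $h$ to 0 whenever its value in the original run is at most all its later values.

A *relaxed run* ignores the requirement $x\ge0$. There is a polynomial bound $\ell$ such that:

1. if a relaxed run joins two states with $h=0$ at both ends, then one of length at most $\ell$ does;
2. if a relaxed loop at a state with $h=0$ has an accepting transition and nonnegative $x$-effect, then there is such a loop of length at most $\ell$.

To prove this, label each transition by its $x$-effect and apply (E4), using one control bit to record an accepting transition. Parikh equivalence preserves both length and total effect, and (1) follows at once. For (2), if an $r$-state NFA accepts a word with nonnegative sum, it accepts one of length $O(r^2)$. Either all cycles can be deleted from its run, or a positive simple cycle can be repeated between short connecting paths.

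Call a configuration *low* if $h=0$ and $x\le3\ell$. We claim that some accepting run visits low configurations infinitely often and performs tests only there.

Take an accepting run with $h=0$ infinitely often. If it never has both $h=0$ and $x\ge2\ell$, we are done. Otherwise cut it at the first such configuration. Its remainder visits some state with $h=0$ twice, with an accepting transition in between and with $x$ at least as large the second time. Drop $x$ to $2\ell$ and reach that state using (1). Then repeatedly drop $x$ to $\ell$ and execute a loop from (2). This proves the claim.

Cut this run at its low configurations. Each piece is a test or a test-free run between low configurations. By (E5), each test-free piece can be replaced by one of polynomial length with the same endpoints. Using the control bit, we retain an accepting transition whenever the piece had one.

So an accepting run exists if and only if one exists with polynomially bounded counters. This is Büchi nonemptiness in a graph of polynomial size. ∎

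**Proof of Theorem A.** Take the Büchi product of $\mathcal M$ and $\mathcal A$. In the co-Büchi case, first convert $\mathcal A$ to Büchi acceptance by guessing when its marked steps end. The product has exponential size and is computable in polynomial space. Run the algorithm of Lemma 12 on it, recomputing transitions when needed. By Savitch's theorem, this decides condition (3) of Theorem 10 in PSPACE. The 2-token characterisation is part of Theorem 10.

For binary updates bounded by $W$, store the counter modulo $W$ in the state and the quotient in the counter. This gives an exponentially larger net with unit updates and an isomorphic configuration graph. The EXPSPACE bound and the characterisation follow.

For hardness, take a net $\mathcal N$ over finite words. Add a letter $\#$ leading from its final states to an accepting sink, and let exactly the runs that reach this sink accept. This can be expressed by either a Büchi or a co-Büchi condition. The resulting net $\mathcal N^\#$ recognises $L(\mathcal N)\,\#\,(\Sigma\cup\{\#\})^\omega$. It is HD exactly when some online strategy is in a final state after every word of $L(\mathcal N)$, that is, when $\mathcal N$ is HD. The PSPACE and EXPSPACE lower bounds of [PT] therefore apply. ∎

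**Proof of Theorem C.** Let $\mathcal N$ be HD and put $\mathcal A=\mathcal N^\#$. By (4), a run of optimal steps on $u\in\Sigma^*$ ends in a final state exactly when $u\in L(\mathcal N)$.

Always choose the first optimal transition. By Lemma 9(3), this choice depends only on the state, the letter, $\min(x,T_1)$ and $x\bmod P$. A deterministic one-counter automaton keeps the state and these two numbers in its control, and $\max(0,x-T_1)$ in its counter. It has $O(|Q|\,T_1P)=2^{\mathrm{poly}(|\mathcal N|)}$ states. ∎
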